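\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\norm}[1]{\|#1\|_\infty}

\title{A short proof of consistency for the maximum likelihood and variational
estimators in a dynamic stochastic block model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a stochastic block model observed at $T$ times, whose $n$ nodes move
between latent classes along independent Markov chains. By a theorem of
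Longepierre and Matias, the normalised log-likelihood and its variational
approximation converge uniformly at rate $n^{-1/2}$, so that the resulting
estimators of the connection probabilities are consistent. We give an elementary
one-page proof, which also removes the condition on the growth of $T$. A second
short argument yields parametric rates for all the parameters, including the
transition matrix, when the connectivity matrix has no symmetry. The case of a
fixed $T$ with time-varying connection probabilities is covered as well.
\end{abstract}

\section{Introduction}

The stochastic block model \citep[SBM,][]{HLL} explains the edges of a network by
hidden classes of nodes. When the network is observed repeatedly, the nodes may
change class, and \citet{Yang} model these changes by independent Markov chains.
\citet{MM17} let the connection probabilities vary as well and estimate the
parameters by a variational method. The likelihood of these models is a sum over
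exponentially many configurations, which complicates both its computation and its
analysis.

For the static SBM, consistency of the maximum likelihood estimator (MLE) and of
the variational estimator is due to \citet{CDP}. \citet{BCCZ} obtain asymptotic
normality by comparing the likelihood with the one in which the classes are
observed, and \citet{BKM} extend this comparison to latent block models, allowing
for symmetric parameters. \citet{MM15} show that the posterior law of the classes
concentrates, for all parameters near the true one. Recently, \citet{Queric}
compared the log-likelihood with a criterion over soft assignments; for the
consistency of their estimator they rely on \citet{CDP}.

The dynamic model was treated by \citet{LM}, cited below as LM, with the
numbering of the arXiv version of March 2019. Their main theorem (Theorem~1, or
Theorem~5 in its variational form) states that the normalised criterion converges
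uniformly at rate $n^{-1/2}$ if $\log T=o(n)$. It gives the rate $n^{-1/4}$ for
the connection probabilities. Their results on the transition matrix assume a
much faster rate, which they leave unproved. We know of no later proof of these
results.

Here we reprove the main theorem, for both criteria at once and for every $T$. We
keep the intermediate quantities of \citet{CDP} and LM, but each comparison
between them becomes a few lines.
\begin{itemize}
\item Both criteria are within $O(nT)$ of a maximum over configurations, and this
maximum splits over time. Bounding expectations then reduces the problem to one
graph. This replaces the filtering argument of LM (Lemma~3) and their separate
variational comparison (Lemma~13).
\item The noise is linear in finitely many block sums, so Hoeffding's lemma
controls it. This replaces symmetrisation and Talagrand's inequality (Lemmas~4
and~15).
\item Drawing the labels at random does not change the maximum, and it makes
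\emph{every} stochastic matrix available. This replaces the integer rounding and
the bounds on class sizes (Lemmas~5 and~6), which were the source of the
condition $\log T=o(n)$.
\end{itemize}
We then prove the rate that LM assume and obtain unconditional results on the
transition matrix. These require the connectivity matrix to have no symmetry;
otherwise the corresponding statements of LM can fail (Remark~\ref{rem:sym}).

The individual tools are known. The two-sided bound \eqref{eq:sandwich} appears
in \citet{BCCZ}, and union bounds over labellings in \citet{BC} and \citet{CWA}.
Passing to fractional partitions is standard for ground state energies of dense
graphs \citep{BCLSV}. Corollary~\ref{cor:pi} is deduced from
Theorem~\ref{thm:main} as in LM (Lemma~16). Lemma~\ref{lem:count} is a variant of
Proposition~B.4 of \citet{CDP}, and the square-root likelihood ratio bound used
with it is classical; see \citet{ZZ} for the SBM. Theorems~\ref{thm:post}
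and~\ref{thm:rates} adapt the strategies of \citet{MM15} and \citet{BCCZ}.

Section~\ref{sec:model} fixes the notation. The results are stated in
Section~\ref{sec:mle} for the MLE and in Section~\ref{sec:var} for the variational
estimator, and are proved in Section~\ref{sec:proofs}. The proof of the main
theorem is entirely in Section~\ref{sec:proofmain}. Appendix~\ref{app:finite}
handles the finite time case, and Appendix~\ref{app:lemmas} proves two lemmas
needed only for the results of Section~\ref{sec:gamma}.

\section{Model and notation}\label{sec:model}

\subsection{Dynamic stochastic block model}

Let $n,Q\ge2$ and $T\ge1$, and write $[Q]=\{1,\dots,Q\}$ and $m=n(n-1)/2$. Node
$i$ has label $Z_i^t\in[Q]$ at time $t$. The $n$ trajectories $(Z_i^t)_{t\le T}$
are independent stationary Markov chains with transition matrix
$\Gamma=(\gamma_{ql})$ and stationary law $\alpha$. Given $Z=(Z_i^t)$, the
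observations $X=(X_{ij}^t)_{i<j,\,t\le T}$ are independent, and $X_{ij}^t$ is
Bernoulli with mean $\pi_{Z_i^tZ_j^t}$, where $\pi$ is a symmetric $Q\times Q$
matrix.

The parameter is $\theta=(\Gamma,\pi)$. We write $\PP_\theta(X,z)$ for the joint
probability of the observed graphs and a configuration $z$. Stars denote true
values, and $\PP$ and $\EE$ refer to $\theta^*$. The norm $\norm{\cdot}$ is the
largest absolute entry. For any map $f:[Q]\to[Q]$, put $\pi_f=(\pi_{f(q)f(l)})$,
and define $\Gamma_f$ likewise. The error up to relabelling is
\[
d(\pi)=\min_{\sigma\text{ permutation}}\norm{\pi_\sigma-\pi^*}.
\]

\subsection{Assumptions}

Fix $\delta\in(0,1/Q)$ and $\zeta>0$. As in LM, $\theta^*$ belongs to the set
$\Theta$ of parameters such that
\begin{enumerate}
\item the rows of $\pi$ are pairwise distinct;
\item all entries of $\Gamma$ lie in $[\delta,1-\delta]$;
\item all entries of $\pi$ lie in $[\zeta,1-\zeta]$.
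\end{enumerate}
Since $\alpha=\alpha\Gamma$, we also have $\alpha_q\ge\delta$. Let $G$ be the set
of maps $f$ with $\pi^*_f=\pi^*$. By Assumption~1 these maps are injective, so
$G$ is a group of permutations. We say that $\pi^*$ has \emph{no symmetry} if $G$
contains only the identity. Positive constants $c,C$ may change from line to line
and depend only on $Q,\delta,\zeta,\theta^*$.

\subsection{Finite time case}

For fixed $T$, one may use a different matrix $\pi^t$ at each time. The parameter
set $\Theta^T$ then requires Assumption~2, Assumptions~1 and~3 for each $\pi^t$,
and
\begin{enumerate}\setcounter{enumi}{3}
\item the diagonal of $\pi^t$ is the same for all $t$ and has $Q$ distinct
entries.
\end{enumerate}
In this case $\pi$ stands for $(\pi^1,\dots,\pi^T)$, norms include a maximum over
$t$, a permutation acts on all the $\pi^t$ together, and constants may depend
on $T$.

\subsection{Likelihood}

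Let $h(x,p)=x\log p+(1-x)\log(1-p)$. The log-likelihood of the graph at time $t$
given labels $z\in[Q]^n$, and the log-likelihood of the model, are
\[
L_t(\pi,z)=\sum_{i<j}h(X_{ij}^t,\pi_{z_iz_j}),\qquad
\ell(\theta)=\log\sum_{z\in[Q]^{nT}}\PP_\theta(Z=z)
\exp\Big(\sum_tL_t(\pi,z^t)\Big).
\]
The MLE $\hat\theta=(\hat\Gamma,\hat\pi)$ is any maximiser of $\ell$ on $\Theta$.
We only use $\ell(\hat\theta)\ge\ell(\theta^*)$, so the results hold for every
estimator in $\Theta$ with this property.

\section{Consistency of the maximum likelihood estimate}\label{sec:mle}

\subsection{Connectivity parameter}

For a probability vector $\beta$ and a $Q\times Q$ stochastic matrix
$A=(a_{qq'})$, define
\[
\MM_\beta(\pi,A)=\sum_{q,l,q',l'}\beta_q\beta_l\,a_{qq'}a_{ll'}\,
h(\pi^*_{ql},\pi_{q'l'}),\qquad
\MM(\pi)=\max_A\MM_{\alpha^*}(\pi,A).
\]

\begin{theorem}\label{thm:main}
There is a constant $C$, depending only on $Q,\delta,\zeta$, such that for all
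$n\ge2$ and $T\ge1$,
\[
\EE\sup_{\theta\in\Theta}\Big|\frac{\ell(\theta)}{mT}-\MM(\pi)\Big|
\le\frac{C}{\sqrt n}.
\]
\end{theorem}

\begin{corollary}\label{cor:pi}
For all $n\ge2$ and $T\ge1$, we have $\EE[d(\hat\pi)^2]\le C/\sqrt n$.
\end{corollary}

Let $\epsilon>0$ and $r_{n,T}\to\infty$. By Markov's inequality, the supremum
exceeds $\epsilon r_{n,T}n^{-1/2}$ with probability at most
$C/(\epsilon r_{n,T})$, and $d(\hat\pi)$ exceeds $\epsilon r_{n,T}n^{-1/4}$ with
probability at most $C/(\epsilon r_{n,T})^2$. These are Theorem~1 and
Corollary~1 of LM, with no restriction on $T$.

\subsection{Latent transition matrix}\label{sec:gamma}

In this subsection $n\to\infty$ and $\log T=o(n)$. Let $\ZZ$ be the set of
configurations $(\sigma^1(Z^1),\dots,\sigma^T(Z^T))$ with all $\sigma^t\in G$. If
$\pi^*$ has no symmetry, then $\ZZ=\{Z\}$ and the next theorem bounds the
posterior odds against the true configuration.

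\begin{theorem}\label{thm:post}
There are $\rho,c>0$ such that, for large $n$ and with probability at least
$1-e^{-cn}$,
\[
\sum_{z\notin\ZZ}\PP_\theta(X,z)\le e^{-cn}\sum_{y\in\ZZ}\PP_\theta(X,y)
\qquad\text{for all $\theta\in\Theta$ with }\norm{\pi-\pi^*}\le\rho .
\]
\end{theorem}

LM work with a solution $(\breve\Gamma,\hat\pi)\in\Theta$ of the fixed point
equation
\begin{equation}\label{eq:fixed}
\breve\gamma_{ql}=\frac{\sum_z\mu(z)N_{ql}(z)}{\sum_z\mu(z)\sum_kN_{qk}(z)},
\end{equation}
where $N_{ql}(z)$ counts the transitions from $q$ to $l$ in $z$, and $\mu$ is the
posterior law of the configuration under $(\breve\Gamma,\hat\pi)$. We treat this
estimator as well as the maximiser itself.

\begin{theorem}\label{thm:rates}
Label the estimated classes so that $\norm{\hat\pi-\pi^*}=d(\hat\pi)$.
\begin{enumerate}
\item[(a)] We have $\norm{\hat\pi-\pi^*}=O_\PP(1/n)$.
\item[(b)] If $\pi^*$ has no symmetry and $T\ge2$, then
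\[
\norm{\hat\pi-\pi^*}=O_\PP\Big(\frac1{n\sqrt T}\Big),\qquad
\norm{\hat\Gamma-\Gamma^*}=O_\PP\Big(\frac1{\sqrt{nT}}\Big),
\]
and the second bound also holds for any solution $\breve\Gamma$ of
\eqref{eq:fixed}.
\end{enumerate}
\end{theorem}

Part (a) verifies the hypothesis of Corollary~3 of LM, with
$v_{n,T}=(\log n)^{1/4}/n$ in their notation. Part (b) gives the conclusion of
that corollary without its factor $\sqrt{\log n}$.

\begin{remark}\label{rem:sym}
The condition in (b) is absent from LM, but it cannot be dropped. The obstruction
is the non-identifiability of the dynamic affiliation model, noted by
\citet{MM17}. Take $Q=2$, $\delta=1/4$, $\pi^*_{11}=\pi^*_{22}\ne\pi^*_{12}$ and
$\gamma^*_{11}=\gamma^*_{22}=p$. Exchanging the two labels at even times turns
$p$ into $1-p$ and leaves the conditional law of $X$ unchanged. So $p=1/3$ and
$p=2/3$ give the same law of $X$, although the two transition matrices are not
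relabellings of each other. No estimator of $\Gamma$ is consistent at both, and
by (a), Corollary~3 of LM fails for at least one of them. Their Theorem~2 also
fails here, because exchanging the labels at all times preserves posterior
probabilities under $\theta^*$.
\end{remark}

In the finite time case, Assumption~4 rules out symmetries. Let $\MM^t$ be
defined as $\MM$, with $\pi^{*t}$ in place of $\pi^*$.

\begin{theorem}\label{thm:finite}
Fix $T$ and replace $\Theta$ by $\Theta^T$. Then Theorem~\ref{thm:main} holds
with the limit $T^{-1}\sum_t\MM^t(\pi^t)$, Corollary~\ref{cor:pi} holds,
Theorem~\ref{thm:post} holds with $\ZZ=\{Z\}$, and for $T\ge2$ the conclusions of
Theorem~\ref{thm:rates}(b) hold.
\end{theorem}

\section{Variational estimators}\label{sec:var}

The variational criterion is
\[
\JJ(\theta)=\ell(\theta)-\min_\mu\KL\big(\mu,\PP_\theta(\cdot\mid X)\big),
\]
where $\KL$ is the Kullback--Leibler divergence and $\mu$ ranges over the laws
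under which the $n$ trajectories are independent, possibly inhomogeneous, Markov
chains. The variational estimator maximises $\JJ$. The divergence is nonnegative
and point masses are admissible, so
\begin{equation}\label{eq:sandwich}
\max_z\log\PP_\theta(X,z)\le\JJ(\theta)\le\ell(\theta).
\end{equation}

\begin{theorem}\label{thm:var}
Theorems~\ref{thm:main}, \ref{thm:rates} and~\ref{thm:finite} and
Corollary~\ref{cor:pi} remain true for $\JJ$ and the variational estimator. In
\eqref{eq:fixed}, $\mu$ is then a law attaining the minimum above.
\end{theorem}

\section{Proofs of main results}\label{sec:proofs}

Throughout, $F$ denotes either $\ell$ or $\JJ$, and $\hat\theta$ is the
corresponding estimator. Theorem~\ref{thm:var} is thus proved along with the
others. We use three textbook facts \citep{BLM}.
\begin{itemize}
\item \emph{Hoeffding's lemma.} If $\xi$ is a sum of $k$ independent centred
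variables, each confined to an interval of length one, then
$\EE e^{\lambda\xi}\le e^{\lambda^2k/8}$ for all real $\lambda$.
\item \emph{Hoeffding's inequality.} For the same $\xi$ and $u>0$, we have
$\PP(\xi\le-u)\le e^{-2u^2/k}$.
\item \emph{Pinsker's inequality.} For every event $B$, we have
$\KL(\mu,\nu)\ge2|\mu(B)-\nu(B)|^2$.
\end{itemize}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

Put $\Lambda=\log(1/\zeta)$. For $x\in[0,1]$ and $p\in[\zeta,1-\zeta]$, we have
$-\Lambda\le h(x,p)\le0$ and $|\log\frac p{1-p}|\le\Lambda$.

\paragraph{Reduction to one graph.}
The weights $\PP_\theta(Z=z)$ sum to one and are at least $\delta^{nT}$. Hence
\eqref{eq:sandwich} gives
\[
0\le\sum_t\max_{z\in[Q]^n}L_t(\pi,z)-F(\theta)\le nT\log(1/\delta).
\]
After division by $mT$, this error is $O(1/n)$. By the triangle inequality, it is
therefore enough to prove for each $t$ that
\begin{equation}\label{eq:one}
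\EE\sup_\pi\Big|\frac1m\max_zL_t(\pi,z)-\MM(\pi)\Big|\le\frac C{\sqrt n}.
\end{equation}
We fix $t$ and drop it from the notation. The labels $Z_1,\dots,Z_n$ are then
independent with law $\alpha^*$.

\paragraph{Removing the noise.}
Let $\bar L(\pi,z)=\sum_{i<j}h(\pi^*_{Z_iZ_j},\pi_{z_iz_j})$. Since $h$ is affine
in its first argument,
\[
L(\pi,z)-\bar L(\pi,z)=\sum_{q,l}S_{ql}(z)\log\frac{\pi_{ql}}{1-\pi_{ql}},
\qquad
S_{ql}(z)=\sum_{\substack{i<j\\ z_i=q,\ z_j=l}}(X_{ij}-\pi^*_{Z_iZ_j}).
\]
Let $S$ be the largest of the $2Q^{n+2}$ variables $\pm S_{ql}(z)$, which do not
involve $\pi$. Jensen's inequality and Hoeffding's lemma, applied given $Z$, yield
\[
e^{\lambda\EE S}\le\EE e^{\lambda S}\le2Q^{n+2}e^{\lambda^2m/8}.
\]
Taking $\lambda=n^{-1/2}$ gives $\EE S\le Cn^{3/2}$, and so
\begin{equation}\label{eq:noise}
\EE\sup_\pi\frac1m\Big|\max_zL(\pi,z)-\max_z\bar L(\pi,z)\Big|
\le\frac{\Lambda Q^2\,\EE S}m\le\frac C{\sqrt n}.
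\end{equation}

\paragraph{Identifying the maximum.}
For probability vectors $\tau_1,\dots,\tau_n$ on $[Q]$, set
\[
g_{ij}(\tau)=\sum_{q',l'}\tau_{iq'}\tau_{jl'}\,h(\pi^*_{Z_iZ_j},\pi_{q'l'})
\in[-\Lambda,0],\qquad1\le i,j\le n.
\]
The sum $\sum_{i<j}g_{ij}(\tau)$ is the mean of $\bar L(\pi,z)$ when the $z_i$
are drawn independently from the $\tau_i$. A mean is at most the maximum, and
point masses are allowed, so
\[
\max_z\bar L(\pi,z)=\max_\tau\sum_{i<j}g_{ij}(\tau).
\]
As $g_{ij}=g_{ji}$, the average of $g_{ij}$ over $i<j$ is within $\Lambda/n$ of
its average over all $n^2$ pairs. Grouping the nodes by true class shows that the
latter average is exactly $\MM_\beta(\pi,A)$. Here $\beta_q$ is the proportion of
nodes in class $q$, and row $q$ of $A$ is the average of their $\tau_i$; rows of
empty classes play no role. Every stochastic matrix $A$ arises, by taking for
$\tau_i$ its row $Z_i$. Finally, replacing $\beta$ by $\alpha^*$ changes
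$\MM_\beta(\pi,A)$ by at most
$\Lambda\sum_{q,l}|\beta_q\beta_l-\alpha_q^*\alpha_l^*|
\le2\Lambda\sum_q|\beta_q-\alpha_q^*|$. Thus, for every $\pi$,
\[
\Big|\frac1m\max_z\bar L(\pi,z)-\MM(\pi)\Big|
\le\frac\Lambda n+2\Lambda\sum_q|\beta_q-\alpha_q^*|.
\]
Each $\beta_q$ has mean $\alpha_q^*$ and variance at most $1/n$, so the
right-hand side has expectation at most $C/\sqrt n$. Together with
\eqref{eq:noise}, this proves \eqref{eq:one}. \qed

\subsection{Proof of Corollary~\ref{cor:pi}}

Given a stochastic matrix $A$, choose $f(q)$ with $a_{qf(q)}\ge1/Q$ for each $q$.
Writing $I$ for the identity matrix and $\mathcal B(p)$ for the Bernoulli law, we
get from Pinsker's inequality
\[
\MM_{\alpha^*}(\pi^*,I)-\MM_{\alpha^*}(\pi,A)
=\sum_{q,l,q',l'}\alpha_q^*\alpha_l^*a_{qq'}a_{ll'}
\KL\big(\mathcal B(\pi^*_{ql}),\mathcal B(\pi_{q'l'})\big)
\ge\frac{2\delta^2}{Q^2}\norm{\pi_f-\pi^*}^2.
\]
Let $\Delta\in(0,1]$ be the least distance, in $\norm{\cdot}$, between two rows
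of $\pi^*$. If $f$ is a permutation, then $\norm{\pi_f-\pi^*}\ge d(\pi)$.
Otherwise $\pi_f$ has two equal rows, and $\norm{\pi_f-\pi^*}\ge\Delta/2$. In
both cases the norm is at least $\Delta d(\pi)/2$, whence
\begin{equation}\label{eq:gap}
\MM(\pi^*)-\MM(\pi)\ge c\,d(\pi)^2.
\end{equation}
Since $F(\hat\theta)\ge F(\theta^*)$, the difference $\MM(\pi^*)-\MM(\hat\pi)$ is
at most twice the supremum in Theorem~\ref{thm:main}. Taking expectations ends
the proof. \qed

\subsection{Proof of Theorem~\ref{thm:post}}

Write $|z-y|$ for the Hamming distance. First fix a time $t$. For $z\in[Q]^n$,
let $r_t(z)=\min_{\sigma\in G}|z-\sigma(Z^t)|$, and let $D_t(z)$ be the number of
pairs $i<j$ with $\pi^*_{z_iz_j}\ne\pi^*_{Z^t_iZ^t_j}$. Call $Z^t$
\emph{balanced} if every class has at least $\delta n/2$ nodes. By Hoeffding's
inequality, this fails with probability at most $Qe^{-\delta^2n/2}$.

\begin{lemma}\label{lem:count}
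If $Z^t$ is balanced and $n\ge4Q/\delta$, then $D_t(z)\ge\kappa nr_t(z)$ for all
$z$, where $\kappa=\delta^2/(4Q)^2$.
\end{lemma}

\paragraph{At the true parameter.}
The quantity $\sqrt{pp'}+\sqrt{(1-p)(1-p')}$ equals $1$ if $p=p'$, and is at most
$e^{-b}$, for some $b>0$, if $p$ and $p'$ are distinct entries of $\pi^*$. By
conditional independence of the edges,
\[
\EE\big[e^{(L_t(\pi^*,z)-L_t(\pi^*,Z^t))/2}\bigm|Z\big]\le e^{-bD_t(z)}.
\]
Put $a=b\kappa/2$. Given a balanced $Z^t$, Markov's inequality and
Lemma~\ref{lem:count} show that
\begin{equation}\label{eq:margin}
L_t(\pi^*,z)-L_t(\pi^*,Z^t)\le-2anr_t(z)
\end{equation}
fails with probability at most $e^{-anr_t(z)}$. It never fails if $r_t(z)=0$, and
at most $Q!\,(nQ)^r$ vectors $z$ have $r_t(z)=r$. Let $\Omega$ be the event that
all $Z^t$ are balanced and \eqref{eq:margin} holds for all $t$ and $z$. Since
$\log T=o(n)$, we have for large $n$
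\[
\PP(\Omega^c)\le TQe^{-\delta^2n/2}+TQ!\sum_{r\ge1}(nQe^{-an})^r\le e^{-cn}.
\]

\paragraph{Near the true parameter.}
We now argue deterministically on $\Omega$. Given $z\in[Q]^{nT}$, take a nearest
$y\in\ZZ$ and put $r=|z-y|=\sum_tr_t(z^t)$. As $L_t(\pi^*,y^t)=L_t(\pi^*,Z^t)$,
summing \eqref{eq:margin} gives
\[
\sum_t\big[L_t(\pi^*,z^t)-L_t(\pi^*,y^t)\big]\le-2anr.
\]
All but at most $nr$ triples $(i,j,t)$ have the same labels in $z$ and $y$, and
cancel in this difference for any connectivity matrix. Moreover, $h(x,\cdot)$ is
$\zeta^{-1}$-Lipschitz on $[\zeta,1-\zeta]$. So if
$\norm{\pi-\pi^*}\le\rho:=a\zeta/2$, replacing $\pi^*$ by $\pi$ changes the
left-hand side by at most $2nr\rho/\zeta=anr$. Next, the products
$\PP_\theta(Z=z)$ and $\PP_\theta(Z=y)$ differ in at most $2r$ factors, all in
$[\delta,1]$. Therefore
\[
\PP_\theta(X,z)\le w^{|z-y|}\,\PP_\theta(X,y),\qquad w=\delta^{-2}e^{-an}.
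\]
For each $y$, we have $\sum_{z\ne y}w^{|z-y|}\le(1+Qw)^{nT}-1\le e^{-an/2}$ for
large $n$. Summing over $z\notin\ZZ$ gives the result. \qed

\subsection{Proof of Theorem~\ref{thm:rates}}

Relabelling preserves $F$ and $\Theta$. We work on the event
$\Omega\cap\{\norm{\hat\pi-\pi^*}\le\rho\}$, whose probability tends to one by
Corollary~\ref{cor:pi}. There, \eqref{eq:sandwich} and Theorem~\ref{thm:post}
give
\begin{equation}\label{eq:complete}
\PP_{\theta^*}(X,Z)\le e^{F(\theta^*)}\le e^{F(\hat\theta)}
\le e^{\ell(\hat\theta)}\le2|G|^T\max_{y\in\ZZ}\PP_{\hat\theta}(X,y).
\end{equation}
It remains to study likelihoods with known labels.

\begin{lemma}\label{lem:multi}
Let $p,p^*$ be positive probability vectors, let $(N_k)$ be counts with total
$N>0$, and put $W=\sum_k(N_k-Np_k^*)^2/(Np_k^*)$. Then
\[
\sum_kN_k\log(p_k/p_k^*)\le3W-N\norm{p-p^*}^2.
\]
\end{lemma}

\paragraph{Part (b).}
Here $\ZZ=\{Z\}$. The quantity $\log[\PP_{\hat\theta}(X,Z)/\PP_{\theta^*}(X,Z)]$
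is a sum of expressions of the form in Lemma~\ref{lem:multi}, one for each of the
following tables of counts:
\begin{itemize}
\item the labels at time $1$, with $p^*=\alpha^*$;
\item for each $q$, the transitions out of $q$, with $p^*$ the row $q$ of
$\Gamma^*$;
\item for each $q\le l$, the edges and non-edges between classes $q$ and $l$,
with $p^*=(\pi^*_{ql},1-\pi^*_{ql})$.
\end{itemize}
Let $K$ be $n$, $n(T-1)$ and $mT$, respectively. In each table, $N_k-Np_k^*$ is a
sum of $K$ uncorrelated centred terms bounded by one. For transitions, these are
the martingale differences
$\mathbf1_{Z_i^t=q}(\mathbf1_{Z_i^{t+1}=k}-\gamma^*_{qk})$; for edges, they are
independent and centred given $Z$. On $\Omega$ we have $N\ge cK$, so
$\EE[W\mathbf1_\Omega]\le C$. Hence \eqref{eq:complete} and
Lemma~\ref{lem:multi} yield
\[
n^2T\norm{\hat\pi-\pi^*}^2+nT\norm{\hat\Gamma-\Gamma^*}^2=O_\PP(1).
\]

For a solution of \eqref{eq:fixed}, let $\nu$ be the posterior law under
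$(\breve\Gamma,\hat\pi)$. Theorem~\ref{thm:post} gives
$1-\nu(Z)\le-\log\nu(Z)\le e^{-cn}$. Either $\mu=\nu$, or $\mu$ is the optimal
variational law. In the second case, comparison with the point mass at $Z$ gives
$\KL(\mu,\nu)\le-\log\nu(Z)$. By Pinsker's inequality,
$\mu(Z)\ge1-2e^{-cn/2}$ in both cases. Consider the table of transitions out of
$q$. Its total is $N\ge cnT$, and $N_{ql}(z)$ and $\sum_kN_{qk}(z)$ never exceed
$nT$. Thus
\[
\Big|\breve\gamma_{ql}-\frac{N_{ql}(Z)}N\Big|\le Ce^{-cn/2},\qquad
\Big|\frac{N_{ql}(Z)}N-\gamma^*_{ql}\Big|\le\sqrt{W/N}.
\]
Both bounds are $O_\PP(1/\sqrt{nT})$, because $\log T=o(n)$.

\paragraph{Part (a).}
Let $y=(\sigma^t(Z^t))_t$ attain the maximum in \eqref{eq:complete}. Then
$\PP_{\hat\theta}(X,y)$ is the probability of $(X,Z)$ in the inhomogeneous model
with initial law $(\hat\alpha_{\sigma^1(q)})$, transition matrices
$(\hat\gamma_{\sigma^t(q)\sigma^{t+1}(l)})$ and connectivity matrices
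$\hat\pi_{\sigma^t}$. Apply Lemma~\ref{lem:multi} as above, but with separate
tables for each time. There are $O(T)$ tables, they do not depend on $y$, and
each satisfies $\EE[W\mathbf1_\Omega]\le C$. Consequently
\[
cn^2\sum_t\norm{\hat\pi_{\sigma^t}-\pi^*}^2\le\log(2|G|^T)+O_\PP(T)=O_\PP(T).
\]
Since $\pi^*_{\sigma^t}=\pi^*$, each norm on the left equals
$\norm{\hat\pi-\pi^*}$. \qed

\appendix

\section{Proofs for the finite time case}\label{app:finite}

We prove Theorem~\ref{thm:finite}, again for both criteria. The bounds
\eqref{eq:one} and \eqref{eq:gap} concern one time step, so they apply to each
$\pi^{*t}$ and $\MM^t$. Averaging \eqref{eq:one} over $t$ gives the uniform
convergence. Averaging \eqref{eq:gap} then gives permutations $\sigma^t$ for
which $\varepsilon=\max_t\norm{\hat\pi^t_{\sigma^t}-\pi^{*t}}$ satisfies
$\EE\varepsilon^2\le C/\sqrt n$.

Let $\Delta'\in(0,1]$ be the least gap between two diagonal entries of
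$\pi^{*1}$. If $\sigma^t(q)=\sigma^s(l)=k$, then by Assumption~4 both
$\pi^{*1}_{qq}$ and $\pi^{*1}_{ll}$ are within $\varepsilon$ of
$\hat\pi^1_{kk}$. When $2\varepsilon<\Delta'$ this forces $q=l$, so the
$\sigma^t$ coincide and $d(\hat\pi)\le\varepsilon$. Otherwise
$d(\hat\pi)\le1\le2\varepsilon/\Delta'$. Corollary~\ref{cor:pi} follows.

By Assumption~4, only the identity preserves $\pi^{*t}$. The proof of
Theorem~\ref{thm:post} thus applies with $\ZZ=\{Z\}$, using $\pi^{*t}$ at time
$t$ and the least of the $T$ constants $b$. The proof of
Theorem~\ref{thm:rates}(b) applies with a separate edge table for each time and
pair of classes. \qed

\section{Proofs of technical lemmas}\label{app:lemmas}

\subsection{Proof of Lemma~\ref{lem:count}}

We drop the index $t$. Let $f(q)$ be a most frequent value of $z_i$ in the true
class $q$. Each set $B_q=\{i:Z_i=q,\ z_i=f(q)\}$ has at least
$s=\delta n/(2Q)\ge2$ elements.

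If $f\notin G$, then $\pi^*_{f(q)f(l)}\ne\pi^*_{ql}$ for some $q,l$. Every pair
with one end in $B_q$ and the other in $B_l$ is counted by $D(z)$. Hence
$D(z)\ge s(s-1)/2\ge s^2/4=\kappa n^2\ge\kappa nr(z)$.

If $f\in G$, at least $r(z)$ nodes $i$ have $z_i\ne f(Z_i)$. For such a node, the
rows $z_i$ and $f(Z_i)$ of $\pi^*$ differ in some column, which we can write as
$f(l)$. For every $j\in B_l$,
\[
\pi^*_{z_iz_j}=\pi^*_{z_if(l)}\ne\pi^*_{f(Z_i)f(l)}=\pi^*_{Z_iZ_j}.
\]
The pairs $\{i,j\}$ so obtained are distinct, because $i$ lies in none of the
sets $B_q$. Hence $D(z)\ge sr(z)\ge\kappa nr(z)$. \qed

\subsection{Proof of Lemma~\ref{lem:multi}}

With $\bar p_k=N_k/N$, the left-hand side equals
$N\KL(\bar p,p^*)-N\KL(\bar p,p)$. The inequality $\log x\le x-1$ gives
$N\KL(\bar p,p^*)\le W$. Pinsker's inequality and the triangle inequality give
\[
N\KL(\bar p,p)\ge2N\norm{\bar p-p}^2
\ge N\norm{p-p^*}^2-2N\norm{\bar p-p^*}^2\ge N\norm{p-p^*}^2-2W.
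\]
Subtracting the second bound from the first proves the lemma. \qed

\end{document}
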